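# Short proofs of Ostrovskii's theorems on weak\* derived sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrovskii proved that the dual of a Banach space $X$ has a subspace whose weak\* derived set is proper and norm dense if and only if $X$ is non-quasi-reflexive and has an infinite-dimensional subspace with separable dual. We give a short, self-contained proof based on the Hahn–Banach theorem, the uniform boundedness principle and Goldstine's theorem. We also give short proofs of his two companion theorems on convex sets.

## 1. Introduction

Let $X$ be a real or complex Banach space. The *weak\* derived set* of $A\subset X^*$ is
$$A^{(1)}=\bigcup_{n\ge1}\overline{A\cap nB_{X^*}}^{\,w^*},$$
the set of weak\* limits of bounded nets in $A$. The space $X$ is *quasi-reflexive* if $\dim X^{**}/X<\infty$.

Answering questions of García, Kalenda and Maestre [4], Ostrovskii [8] proved the following theorems. The first is our main subject.

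**Theorem 1.** *The dual $X^*$ contains a linear subspace $A$ such that $A^{(1)}$ is a proper norm-dense subset of $X^*$ if and only if $X$ is non-quasi-reflexive and contains an infinite-dimensional subspace with separable dual.*

**Theorem 2.** *If $X$ is not reflexive, there is a convex set $A\subset X^*$ with $A^{(1)}\ne\overline A^{\,w^*}$.*

**Theorem 3.** *If $X$ is quasi-reflexive and $A\subset X^*$ is absolutely convex, then $A^{(1)}=\overline A^{\,w^*}$.*

### Previous proofs

The difficult part of Theorem 1 is the existence of $A$. The proof in [8] reduces to separable $X$ and invokes a structure theorem and a selection lemma of Davis and Johnson [1]. It then runs an induction with ten simultaneous conditions, using local reflexivity and the Krein–Krasnoselskii–Milman lemma. This produces a subspace with a finite-dimensional decomposition that interlaces a Davis–Johnson system with a shrinking basic sequence. The example is built in the dual of that subspace and lifted to $X^*$.

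Silber [12] extended Theorem 1 to derived sets of every countable successor order, taking the outcome of this induction as his starting point. I know of no earlier proof of Theorem 1 that avoids it.

The proof of Theorem 2 in [8], like its higher-order extensions [9, 11], uses the Pełczyński–Singer characterization of reflexivity by basic sequences. The proof of Theorem 3 in [8] uses the Krein–Šmulian theorem, local reflexivity, iterated nets and a lemma on unbounded convex sets.

### What is new

The contribution is a simpler proof of each of Theorems 1–3 in full generality. The higher-order extensions are not treated here.

For Theorem 1, the point is that no special system of vectors in $X$ is needed. It is enough to have an infinite-dimensional subspace $U$ with $U^*$ separable and $X/U$ non-quasi-reflexive. A short Hahn–Banach argument finds $U$. Then $A$ is a small perturbation of $U^\perp$, defined from an arbitrary biorthogonal sequence in $(X/U)^{**}/(X/U)$.

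Theorem 2 follows from a one-line example, and Theorem 3 from one extension of a functional and one separation. None of the tools listed under "Previous proofs" is used.

### Credit for ideas

The form of the perturbation comes from Ostrovskii's earlier paper [6, proof of Theorem 2.1]. There it is combined with the Davis–Johnson theorem to produce total nowhere norming subspaces. Lemma 4 below is in the spirit of the work of Davis and Lindenstrauss [2], and I claim no priority for its statement. Section 4 is a streamlined version of the necessity argument in [8]. It uses the classical reasoning of Dixmier [3] and Petunin [10] (see the survey [7]), and an elementary substitute for [5, Proposition 2.c.4].

## 2. Notation and standard facts

We regard $X$ as a subspace of $X^{**}$. The annihilator $M^\perp$ of a subspace $M$ is always taken in the dual of the ambient space. For a closed subspace $U\subset X$ we use the usual isometries $(X/U)^*=U^\perp$ and $U^*=X^*/U^\perp$. For finite-dimensional $E\subset X$ we have $E^{\perp\perp}=E$. The Hahn–Banach theorem gives
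$$\|z|_M\|=\operatorname{dist}(z,M^\perp)\qquad(z\in X^{**},\ M\text{ a linear subspace of }X^*).\tag{1}$$

For a linear subspace $A\subset X^*$, consider the seminorm
$$p(x)=\sup\{|f(x)|:f\in A\cap B_{X^*}\}\le\|x\|.$$
By the bipolar theorem, $\overline{A\cap nB_{X^*}}^{\,w^*}=\{f\in X^*:|f|\le np\}$. Hence
$$A^{(1)}=\{f\in X^*:\ |f|\le Cp\text{ for some }C\}.\tag{2}$$
In particular, $A^{(1)}$ is a linear subspace. We also obtain the Banach–Dixmier criterion:
$$A^{(1)}\ne X^*\iff \inf_{\|x\|=1}p(x)=0.\tag{3}$$
Indeed, $A^{(1)}=X^*$ means that every $f\in X^*$ is bounded on $\{p\le1\}$. By the uniform boundedness principle, this holds exactly when $\{p\le 1\}$ is norm bounded.

## 3. Theorem 1: sufficiency

**Lemma 4.** *Let $X$ be non-quasi-reflexive and let $Y\subset X$ be a closed, separable, infinite-dimensional subspace. Then $Y$ has a closed infinite-dimensional subspace $U$ such that $X/U$ is non-quasi-reflexive.*

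*Proof.* Choose a linear space $H$ with $X\subset H\subset X^{**}$ such that $H/X$ has countably infinite algebraic dimension. Put
$$Z=\{z\in H: z|_{Y^\perp}=0\}.$$
Since $Z\cap X=Y$, the space $Z/Y$ embeds linearly in $H/X$. Thus $Z$ is spanned by $Y$ and countably many vectors, so it has a norm-dense sequence $(z_n)$.

For finite-dimensional $E\subset X$, (1) gives
$$\|z_n|_{E^\perp}\|=\operatorname{dist}(z_n,E)\ge\operatorname{dist}(z_n,X).$$
Using this and $\dim Y=\infty$, choose $f_1,u_1,f_2,u_2,\dots$ in turn so that

- $f_n\in B_{X^*}$ vanishes at $u_1,\dots,u_{n-1}$, and $|z_n(f_n)|\ge\frac12\operatorname{dist}(z_n,X)$;
- $u_n\in Y\setminus\operatorname{span}\{u_1,\dots,u_{n-1}\}$ is annihilated by $f_1,\dots,f_n$.

Let $U$ be the closed span of the $u_n$. It is infinite-dimensional, and every $f_n$ lies in $U^\perp$. Therefore
$$\|z|_{U^\perp}\|\ge\tfrac12\operatorname{dist}(z,X)\tag{4}$$
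holds for each $z=z_n$, and by continuity for all $z\in Z$.

The canonical image of $X/U$ in its bidual $(U^\perp)^*$ consists of the restrictions $x|_{U^\perp}$ with $x\in X$. Suppose that $h\in H$ agrees on $U^\perp$ with some $x\in X$. Then $h-x\in Z$, because $Y^\perp\subset U^\perp$, and (4) gives $h\in X$. So restriction to $U^\perp$ induces a linear injection of the infinite-dimensional space $H/X$ into $(X/U)^{**}/(X/U)$. ∎

Now let $X$ be non-quasi-reflexive, and let $Y\subset X$ be an infinite-dimensional subspace with $Y^*$ separable. Then $Y$ is separable, and we may assume that it is closed. Take $U\subset Y$ from Lemma 4 and write $V=X/U$, so that $V^*=U^\perp$.

**The construction.** The space $U^*$ is a quotient of $Y^*$, hence separable. Choose $g_1,g_2,\dots\in B_{X^*}$ whose restrictions to $U$ span a dense subspace of $U^*$.

Every infinite-dimensional normed space has a biorthogonal sequence $(e_n,\varphi_n)$: take $e_n\ne0$ in the common kernel of the earlier functionals, then take $\varphi_n$ equal to $1$ at $e_n$ and $0$ at the earlier vectors. Applying this to $V^{**}/V$, choosing representatives and rescaling, we get $h_n\in V^{**}$ and $\varphi_n\in V^{***}$ with
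$$\varphi_n|_V=0,\qquad \varphi_n(h_m)=\delta_{nm},\qquad \|h_n\|\le2^{-n-1}.$$
Define $K:U^\perp\to X^*$ and the linear subspace $A\subset X^*$ by
$$Kf=\sum_{n=1}^\infty h_n(f)\,g_n,\qquad A=\{f+Kf:\ f\in U^\perp\}.$$

**$A^{(1)}$ is proper.** Since $\|K\|\le\frac12$, we have $\|f\|\le2\|f+Kf\|$ for $f\in U^\perp$. Given $m$, choose a unit vector $u\in U$ annihilated by $g_1,\dots,g_m$. For every $f\in U^\perp$,
$$|(f+Kf)(u)|\le\sum_{n>m}|h_n(f)|\le2^{-m-1}\|f\|\le2^{-m}\|f+Kf\|.$$
Thus $p(u)\le2^{-m}$, and (3) gives $A^{(1)}\neq X^*$.

**$A^{(1)}$ is dense.** Fix $n$. By Goldstine's theorem, some bounded net $(f_\alpha)$ in $V^*=U^\perp$ converges to $\varphi_n$ pointwise on $V^{**}$. Since $\varphi_n|_V=0$, this net is weak\* null in $X^*$. Also $h_m(f_\alpha)\to\delta_{nm}$ for each $m$. The series defining $K$ converges uniformly on bounded sets, so $Kf_\alpha\to g_n$ in norm. Hence the bounded net $f_\alpha+Kf_\alpha$ in $A$ converges weak\* to $g_n$, and $g_n\in A^{(1)}$.

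Let $D$ be the norm closure of $A^{(1)}$. This closed subspace contains $A$ and every $g_n$. It therefore contains the range of $K$, and hence every $f=(f+Kf)-Kf$ in $U^\perp$. The images of the $g_n$ span a dense subspace of $X^*/U^\perp=U^*$, so $D=X^*$. ∎

## 4. Theorem 1: necessity

Let $A$ be a linear subspace with $A^{(1)}$ proper and norm dense. By (3), there are unit vectors $y_k\in X$ with $p(y_k)\to0$.

**$X$ is not quasi-reflexive.** A vector in $A^\perp\cap X$ is annihilated by the dense set $A^{(1)}$, so $A^\perp\cap X=\{0\}$. If $X$ were quasi-reflexive, $A^\perp\subset X^{**}$ would therefore be finite-dimensional. By (1), $\operatorname{dist}(y_k,A^\perp)=p(y_k)\to0$. A subsequence of $(y_k)$ would then converge in norm to a unit vector in $A^\perp\cap X$, which is impossible.

**$X$ has an infinite-dimensional subspace with separable dual.** By (2), $f(y_k)\to0$ for every $f\in A^{(1)}$. By density, $(y_k)$ is weakly null. So $\operatorname{dist}(y_k,N)\to0$ for each closed finite-codimensional subspace $N\subset X$. Since $p\le\|\cdot\|$, each such $N$ contains unit vectors on which $p$ is arbitrarily small.

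We can therefore choose recursively $x_n\in X$ and $f_n\in X^*$, all of norm one, with
$$p(x_n)\le4^{-n},\qquad f_i(x_n)=0\quad(i<n),\qquad f_n(x_n)=1.$$
Applying $f_n$ to a finite sum $x=\sum a_ix_i$ gives $|a_n|\le\|x\|+\sum_{i<n}|a_i|$. By induction, $|a_n|\le2^{n-1}\|x\|$. Thus the closed span $Y$ of the $x_n$ is infinite-dimensional, and the coordinate functionals extend to elements $x_n^*\in Y^*$ with $\|x_n^*\|\le2^{n-1}$.

If $f\in A^{(1)}$, then $|f(x_n)|\le C4^{-n}$ by (2), so $\sum f(x_n)x_n^*$ converges in norm. Its sum agrees with $f$ at every $x_n$, and hence equals $f|_Y$. These restrictions are dense in $Y^*$, because $A^{(1)}$ is dense in $X^*$. So $Y^*$ is the closed span of the $x_n^*$ and is separable. This completes the proof of Theorem 1. ∎

**Remark.** Section 3 also reproves the theorem of Davis and Lindenstrauss [2] that the dual of every non-quasi-reflexive space has a total non-norming subspace. Start with any closed separable infinite-dimensional $Y$, and require only that the $g_n$ separate the points of $U$. As before, $\inf_{\|x\|=1}p(x)=0$, and $D$ contains $U^\perp$ and all the $g_n$. Hence $D$, and therefore $A$, separates the points of $X$.

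## 5. The two theorems on convex sets

**Proof of Theorem 2.** Fix $h\in X^{**}\setminus X$ and $x\in X\setminus\{0\}$, and put
$$A=\{f\in X^*:\ \operatorname{Re}f(x)\ge e^{\operatorname{Re}h(f)}\}.$$
This set is convex because the exponential function is convex. On $A\cap nB_{X^*}$ we have $\operatorname{Re}f(x)\ge e^{-n\|h\|}$, so $0\notin A^{(1)}$.

Let $g\in X^*$ satisfy $\operatorname{Re}g(x)>0$, and let $E\subset X$ be any finite-dimensional subspace containing $x$. Since $h\notin E=E^{\perp\perp}$, there is $v\in E^\perp$ with $h(v)=1$. For large $t>0$, the functional $g-tv$ belongs to $A$, and it agrees with $g$ on $E$. Hence $g\in\overline A^{\,w^*}$. Letting $g\to0$ gives $0\in\overline A^{\,w^*}$. ∎

**Proof of Theorem 3.** The inclusion $A^{(1)}\subset\overline A^{\,w^*}$ is trivial. Let $f\in\overline A^{\,w^*}$. Let $L\subset X^{**}$ be the linear space of functionals that are bounded on $A$, with the seminorm
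$$q(h)=\sup_{a\in A}|h(a)|.$$
Then $|f|\le q$ on $X\cap L$. By the Hahn–Banach theorem, $f|_{X\cap L}$ has a linear extension $\psi$ to $L$ with $|\psi|\le q$. Since $f$ and $\psi$ agree on $X\cap L$, some linear functional $\varphi$ on $X^{**}$ extends both.

The functional $\varphi$ is bounded on $X$, which is closed and of finite codimension in $X^{**}$. Hence $\varphi\in X^{***}$. Since $A$ is absolutely convex and $|\varphi|\le q$ on $L$, the bipolar theorem gives a net $(a_\alpha)$ in $A$ that converges to $\varphi$ pointwise on $X^{**}$. In particular, $a_\alpha\to f$ weak\* in $X^*$.

Fix an integer $n>\|\varphi\|$, and let $W$ be a convex weak\* neighbourhood of $f$. The net lies eventually in the convex set $A\cap W$. If this set were disjoint from $nB_{X^*}$, separation would give $h\in X^{**}$ with $\|h\|=1$ and $\operatorname{Re}h\ge n$ on $A\cap W$. Passing to the limit would give $\operatorname{Re}\varphi(h)\ge n>\|\varphi\|$, a contradiction. So every such $W$ meets $A\cap nB_{X^*}$, and $f\in A^{(1)}$. ∎
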